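\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{E(\kappa,\tau)}
\newcommand{\QAR}{Q_{\mathrm{AR}}}
\newcommand{\calQAR}{\mathcal Q_{\mathrm{AR}}}
\newcommand{\calP}{\mathcal P}

\title[Holomorphic AR differential and CMC: a short proof]{A short proof that surfaces in $E(\kappa,\tau)$, $\tau\ne0$, with holomorphic Abresch--Rosenberg differential have constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

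\begin{abstract}
Alencar and Rosenberg recently proved that a surface in $E(\kappa,\tau)$,
$\tau\ne0$, whose original Abresch--Rosenberg differential is holomorphic has
constant mean curvature $H$. Their proof relies on resultants and Puiseux
series, and treats the round sphere separately. We give a short elementary
proof of the full local statement, which covers all $\kappa$ at once. Where
$dH\ne0$, a count of degrees shows that $v=|\nabla H|/(H^2+\tau^2)$ is a root
of a monic cubic. Along a level curve of $H$ the structure equations reduce to
a polynomial system of ordinary differential equations. The cubic keeps the
maximal solution of this system bounded, while the Riccati equation satisfied
by $v$ forces it to blow up.
\end{abstract}

\maketitle

\section{Introduction and main result}

In a three-dimensional space form, the Codazzi equation identifies the surfaces
of constant mean curvature (CMC) with those whose Hopf differential is
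holomorphic \cite{Hopf1989}. Abresch and Rosenberg \cite{AR2004,AR2005} found
a quadratic differential that is holomorphic on the CMC surfaces of the
homogeneous spaces $\E$. This note concerns the converse of their result.

Let $\tau\ne0$ and $\kappa\in\R$. The simply connected homogeneous
$3$-manifold $\E$ admits a Riemannian submersion onto the space form
$M^2(\kappa)$, whose fibers are tangent to a unit Killing field $\xi$ with
$\overline\nabla_X\xi=\tau X\times\xi$; see \cite[\S2]{Daniel2007}. We set
$k=\kappa-4\tau^2$. The value $k=0$, which gives a round sphere, is allowed.

Surfaces $\Sigma$ are assumed to be connected, oriented and smoothly immersed.
We denote by $N$ the unit normal, by $S=-\overline\nabla N$ the shape operator
and by $H=\frac12\operatorname{tr}S$ the mean curvature, and we split
$\xi=T+uN$ with $T$ tangent to $\Sigma$. If $\zeta$ is a conformal parameter,
with induced metric $\lambda|d\zeta|^2$, the \emph{original Abresch--Rosenberg
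differential} is $\calQAR=\QAR\,d\zeta^2$, where
\begin{equation}\label{eq:QAR}
 \QAR=2(H+i\tau)p-kA^2,\qquad
 p=\langle S\partial_\zeta,\partial_\zeta\rangle,\qquad
 A=\langle\xi,\partial_\zeta\rangle .
\end{equation}
We give a new proof of the following theorem of Alencar and Rosenberg
\cite[Theorem~1.1]{AlR2026}.

\begin{theorem}\label{thm:main}
For every $\tau\ne0$, every $\kappa\in\R$ and every surface in $\E$, the
differential $\calQAR$ is holomorphic if and only if $H$ is constant.
\end{theorem}

As in \cite{AlR2026}, the surface may be an arbitrarily small smooth piece.
The statement is false for $\tau=0$, by examples of Fern\'andez and Mira
\cite[Example~3.1]{FM2007}; the non-CMC surfaces that occur for $\tau=0$,
$\kappa\ne0$ are classified in \cite[Theorem~1.2]{AlR2026}.

\subsection{Strategy and organization.}
Section~\ref{sec:context} discusses earlier work and specifies what we take
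from it. Section~\ref{sec:formalism} writes the structure equations on
$\Omega=\{dH\ne0\}$ in the frame determined by $\nabla H$.
Section~\ref{sec:proof} contains the new argument, which rests on two
properties of
\[
 v=\frac{|\nabla H|}{H^2+\tau^2}.
\]
First, $v$ is a root of a monic cubic whose coefficients are analytic functions
of $H$ and of the components of the unit vector $\xi$ (Lemma~\ref{lem:cubic}).
We never need to compute these coefficients. Second, along a level curve of
$H$, the function $v$ and the components of $\xi$ solve an autonomous
polynomial system that has no bounded maximal solution with $v>0$
(Lemma~\ref{lem:ode}). Since the cubic relation persists along the maximal
solution and bounds it, $\Omega$ must be empty.

\section{Related results}\label{sec:context}

The converse problem was first studied for the normalized coefficient
$\QAR/(H+i\tau)$, by Berdinsky and Taimanov \cite{BT2005} in $\mathrm{Nil}_3$
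and by Fern\'andez and Mira \cite{FM2007} in other spaces $\E$. When $H$ is not
constant, this is a different holomorphy condition. For $\QAR$ itself,
Dorfmeister, Inoguchi and Kobayashi \cite[Theorem~A.1]{DIK2016} reduced the
problem in $\mathrm{Nil}_3$ to the case of Hopf cylinders. The only earlier
proof of Theorem~\ref{thm:main} known to us is the one in \cite{AlR2026}.
Table~\ref{tab:comparison} compares it with ours.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|>{\raggedright\arraybackslash}p{2.3cm}|>{\raggedright\arraybackslash}p{5.4cm}|>{\raggedright\arraybackslash}p{3.5cm}|}
\hline
Step & Proof in \cite{AlR2026} & Present proof\\
\hline
Round case & Separate argument (\S4) & No case distinction\\
\hline
Domain & Dense subset of $\Omega$ on which $(H,u)$ are coordinates
(Lemma~3.5) & All of $\Omega$\\
\hline
Integrability condition & Computed in full (Lemma~5.3, Fact~A.1)
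& Leading term only (Lemma~\ref{lem:cubic})\\
\hline
Contradiction & Resultant, algebraicity, embedding into Puiseux series, six
cases (Lemmas~5.4--5.8 and~5.10) & One Riccati equation
(Lemma~\ref{lem:ode})\\
\hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:comparison}
\end{table}

No result of \cite{AlR2026} is assumed below, but our starting point comes from
that paper. Section~\ref{sec:formalism} reproves its normal form and frame
equations \cite[Propositions~3.3 and~3.7, Lemma~3.4]{AlR2026}, with Cartesian
instead of polar components for $T$. For $\tau=0$ the normal form goes back to
Cavalcante and Lira \cite{CL2007}. Our cubic expresses, in other variables, the
integrability condition of \cite[Lemma~5.3]{AlR2026}. What is new is the
observation that its leading term alone yields a bound for $|\nabla H|$, and
that this bound is incompatible with the equations along a single level curve
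of $H$.

The general devices involved are known. A positive function cannot have nonzero
constant slope on a whole line, and this is how Massey \cite{Massey1962} treats
$1/H$ along the rulings of a complete flat surface in $\R^3$;
Lemma~\ref{lem:ode} ends in a similar way. In place of completeness we use the
persistence of an analytic constraint along a maximal solution of an analytic
differential equation. See \cite[Lemma~3.1]{Wang2026} for a recent use of this
principle in another problem on hypersurfaces.

\section{Geometric formalism and local reduction}\label{sec:formalism}

\emph{Conventions.} Let $\nabla$ and $K$ be the Levi-Civita connection and the
Gaussian curvature of $\Sigma$, and let $JX=N\times X$. Conformal parameters
are chosen so that $J\partial_\zeta=i\partial_\zeta$, and tensors are extended
complex multilinearly.

Every surface in $\E$ satisfies the structure equations
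\cite[Corollary~3.2 and Proposition~3.3]{Daniel2007}
\begin{align}
 K&=\det S+\tau^2+ku^2,\label{eq:gauss}\\
 (\nabla_XS)Y-(\nabla_YS)X&=ku\bigl(\langle Y,T\rangle X-\langle X,T\rangle Y\bigr),\label{eq:codazzi}\\
 \nabla_XT=u(S-\tau J)X,\qquad Xu&=-\langle(S-\tau J)X,T\rangle.\label{eq:vertical}
\end{align}
They remain valid for $k=0$: the first two are then the Gauss and Codazzi
equations in a sphere of curvature $\tau^2$, and \eqref{eq:vertical} consists
of the tangent and normal parts of $\overline\nabla_X\xi=\tau X\times\xi$.

\begin{proposition}[The holomorphy condition]\label{prop:holo}
The differential $\calQAR$ is holomorphic if and only if
$(S-\tau J)\nabla H=0$.
\end{proposition}

\begin{proof}
We have $\nabla_{\partial_{\bar\zeta}}\partial_\zeta=0$,
$\langle\partial_\zeta,\partial_\zeta\rangle=0$, and
$\langle B\partial_{\bar\zeta},\partial_\zeta\rangle=\frac\lambda4\operatorname{tr}B$
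for every symmetric endomorphism $B$. In particular,
\begin{equation}\label{eq:pairings}
 \langle(S-\tau J)\partial_\zeta,\partial_\zeta\rangle=p,\qquad
 \langle(S-\tau J)\partial_{\bar\zeta},\partial_\zeta\rangle=\frac\lambda2(H+i\tau).
\end{equation}
Equations \eqref{eq:vertical} and \eqref{eq:codazzi} then give
\begin{align*}
 A_{\bar\zeta}&=\langle\nabla_{\partial_{\bar\zeta}}T,\partial_\zeta\rangle
   =\frac\lambda2\,u(H+i\tau),\\
 p_{\bar\zeta}&=\langle(\nabla_{\partial_{\bar\zeta}}S)\partial_\zeta,\partial_\zeta\rangle
   =\langle(\nabla_{\partial_\zeta}S)\partial_{\bar\zeta},\partial_\zeta\rangle+\frac\lambda2\,kuA
   =\frac\lambda2(H_\zeta+kuA).
\end{align*}
Insert these in the $\bar\zeta$-derivative of \eqref{eq:QAR}. Using
\eqref{eq:pairings} and
$\lambda\nabla H=2(H_{\bar\zeta}\partial_\zeta+H_\zeta\partial_{\bar\zeta})$,
we find
\[
 (\QAR)_{\bar\zeta}=2pH_{\bar\zeta}+\lambda(H+i\tau)H_\zeta
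 =\lambda\langle(S-\tau J)\nabla H,\partial_\zeta\rangle .
\]
Finally, a real tangent vector $X$ is zero exactly when
$\langle X,\partial_\zeta\rangle=0$.
\end{proof}

Suppose now that $\calQAR$ is holomorphic. On the open set $\Omega=\{dH\ne0\}$
put
\[
 e_1=\frac{\nabla H}{|\nabla H|},\qquad e_2=Je_1,\qquad
 \rho^2=H^2+\tau^2,\qquad v=\frac{|\nabla H|}{\rho^2}>0,
\]
and write $T=T_1e_1+T_2e_2$. Since $\xi$ is a unit vector,
\begin{equation}\label{eq:sphere}
 T_1^2+T_2^2+u^2=1 .
\end{equation}
Define $a,b$ by $\nabla_{e_1}e_1=ae_2$ and $\nabla_{e_2}e_1=be_2$. As for any
orthonormal frame, $\nabla_{e_1}e_2=-ae_1$, $\nabla_{e_2}e_2=-be_1$, and
\begin{equation}\label{eq:frame}
 [e_2,e_1]=ae_1+be_2,\qquad K=e_2a-e_1b-a^2-b^2 .
\end{equation}

\begin{lemma}[Frame equations]\label{lem:frame}
On $\Omega$ we have $K=ku^2$,
\begin{equation}\label{eq:ab}
 a=-\tau v-\frac{ku}{2\rho^2}(\tau T_1+HT_2),\qquad
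 b=-Hv-\frac{ku}{2\rho^2}(HT_1-\tau T_2),
\end{equation}
and
\begin{equation}\label{eq:derivatives}
\begin{aligned}
 e_1H&=\rho^2v,&\qquad e_2H&=0,\\
 e_1T_1&=aT_2,& e_2T_1&=bT_2+2\tau u,\\
 e_1T_2&=-aT_1,& e_2T_2&=-bT_1+2Hu,\\
 e_1u&=0,& e_2u&=-2(\tau T_1+HT_2),\\
 && e_2v&=av .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:holo} gives $Se_1=\tau e_2$. As $S$ is symmetric with
trace $2H$, it follows that $Se_2=\tau e_1+2He_2$. Hence $\det S=-\tau^2$, and
$K=ku^2$ by \eqref{eq:gauss}.

The first row of \eqref{eq:derivatives} holds by definition. The next three
rows are the components of \eqref{eq:vertical}, because $(S-\tau J)e_1=0$ and
$(S-\tau J)e_2=2(\tau e_1+He_2)$. Applying the bracket in \eqref{eq:frame} to
$H$ gives $e_2(\rho^2v)=a\rho^2v$, which is the last row, since $e_2\rho^2=0$.

It remains to prove \eqref{eq:ab}. We compute
\begin{align*}
 (\nabla_{e_1}S)e_2&=\nabla_{e_1}(\tau e_1+2He_2)+aSe_1
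   =-2Ha\,e_1+2(\tau a+\rho^2v)e_2,\\
 (\nabla_{e_2}S)e_1&=\nabla_{e_2}(\tau e_2)-bSe_2=-2\tau b\,e_1-2Hb\,e_2 .
\end{align*}
By \eqref{eq:codazzi}, the difference equals $ku(T_2e_1-T_1e_2)$. Thus
\[
 \tau b-Ha=\tfrac12kuT_2,\qquad \tau a+Hb=-\rho^2v-\tfrac12kuT_1,
\]
and solving for $a$ and $b$ gives \eqref{eq:ab}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A monic cubic relation}
We keep the hypothesis and notation of Lemma~\ref{lem:frame}.

\begin{lemma}[Cubic relation]\label{lem:cubic}
There are real analytic functions $c_0,c_1,c_2$, defined on all of $\R^4$, such
that on $\Omega$
\begin{equation}\label{eq:cubic}
 v^3=\sum_{j=0}^2c_j(H,T_1,T_2,u)\,v^j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\calP_n$ be the vector space of those functions on $\Omega$ that can be
written, not necessarily uniquely, as $\sum_{j=0}^nc_j(H,T_1,T_2,u)v^j$ with
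each $c_j$ real analytic on $\R^4$. Then $\calP_m\calP_n\subset\calP_{m+n}$,
and $1/\rho^2\in\calP_0$ because $\tau\ne0$. We must show that
$v^3\in\calP_2$.

\emph{Step 1: the frame equations.} By \eqref{eq:ab},
\begin{equation}\label{eq:ablead}
 a\equiv-\tau v,\qquad b\equiv-Hv\pmod{\calP_0}.
\end{equation}
Hence all entries in the first four rows of \eqref{eq:derivatives} belong to
$\calP_1$. By the chain rule,
\begin{equation}\label{eq:raise}
 e_1\calP_0\subset\calP_1,\qquad e_2\calP_0\subset\calP_1 .
\end{equation}
The last row of \eqref{eq:derivatives} gives
\begin{equation}\label{eq:e2v}
 e_2v\equiv-\tau v^2\pmod{\calP_1}.
\end{equation}

\emph{Step 2: the Gauss equation.} Let $Z$ be the vector field $He_1$. From
\eqref{eq:ablead}--\eqref{eq:e2v} and $e_1H=\rho^2v$ we obtain
\[
 e_2a\equiv\tau^2v^2,\qquad e_1b\equiv-\rho^2v^2-Zv,\qquad
 a^2+b^2\equiv\rho^2v^2\pmod{\calP_1}.
\]
Since $e_2a-e_1b-a^2-b^2=K=ku^2\in\calP_0$, it follows that
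\begin{equation}\label{eq:Zv}
 Zv\equiv-\tau^2v^2\pmod{\calP_1}.
\end{equation}

\emph{Step 3: the commutator.} By \eqref{eq:raise}--\eqref{eq:Zv} and the
product rule, both $e_2$ and $Z$ map $\calP_1$ into $\calP_2$. We may therefore
differentiate \eqref{eq:Zv} and \eqref{eq:e2v} to get, modulo $\calP_2$,
\[
 e_2(Zv)\equiv-2\tau^2v\,e_2v\equiv2\tau^3v^3,\qquad
 Z(e_2v)\equiv-2\tau v\,Zv\equiv2\tau^3v^3 .
\]
Thus $[e_2,Z]v\in\calP_2$. On the other hand, \eqref{eq:frame} and $e_2H=0$
give $[e_2,Z]=aZ+Hb\,e_2$, so that, again modulo $\calP_2$,
\[
 [e_2,Z]v\equiv(-\tau v)(-\tau^2v^2)+H(-Hv)(-\tau v^2)=\tau\rho^2v^3 .
\]
Hence $\tau\rho^2v^3\in\calP_2$. Multiplying by $1/(\tau\rho^2)\in\calP_0$
completes the proof.
\end{proof}

\subsection{The system along a level curve}
We use two classical properties of ordinary differential equations; see
\cite[Ch.~1]{CoddingtonLevinson1955}.

\begin{fact}\label{fact:ode}
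Let $V:\R^n\to\R^n$ be a polynomial map. Every solution of $y'=V(y)$ extends to
a unique maximal solution $y:I\to\R^n$, where $I$ is an open interval, and:
\begin{enumerate}
\item[(a)] $y$ is real analytic on $I$;
\item[(b)] if $y$ is bounded, then $I=\R$.
\end{enumerate}
\end{fact}

In this subsection $H$ is a real constant, $\rho^2=H^2+\tau^2$, and
$(T_1,T_2,u,v)$ are coordinates on $\R^4$. The formulas \eqref{eq:ab} then
define polynomials $a,b$ on $\R^4$, and the right column of
\eqref{eq:derivatives} becomes the polynomial system
\begin{equation}\label{eq:ode}
\begin{aligned}
 T_1'&=bT_2+2\tau u,&\qquad u'&=-2(\tau T_1+HT_2),\\
 T_2'&=-bT_1+2Hu,& v'&=av .
\end{aligned}
\end{equation}

\begin{lemma}[Blow-up]\label{lem:ode}
Every maximal solution of \eqref{eq:ode} with $v(0)>0$ is unbounded.
\end{lemma}

\begin{proof}
Suppose that such a solution is bounded. By Fact~\ref{fact:ode}(b) it is
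defined for all $t\in\R$, and $v(t)=v(0)\exp\int_0^ta>0$. By \eqref{eq:ab} and
the equation for $u'$, the equation $v'=av$ is the Riccati equation
\[
 v'=-\tau v^2+\frac{kuu'}{4\rho^2}\,v=-\tau v^2+\frac{\mu'}{\mu}\,v,
 \qquad \mu:=\exp\Bigl(\frac{ku^2}{8\rho^2}\Bigr).
\]
Equivalently,
\begin{equation}\label{eq:monotone}
 \Bigl(\frac\mu v\Bigr)'=\tau\mu .
\end{equation}
As $u$ is bounded, $\mu$ has a positive lower bound. Since $\tau\ne0$,
\eqref{eq:monotone} implies that $\mu/v\to-\infty$ as $\tau t\to-\infty$. This
contradicts $\mu/v>0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H$ is constant, $\calQAR$ is holomorphic by Proposition~\ref{prop:holo}.

Conversely, let $\calQAR$ be holomorphic and suppose that $\Omega\ne\emptyset$.
Take an integral curve $\gamma:(-\varepsilon,\varepsilon)\to\Omega$ of $e_2$.
By Lemma~\ref{lem:frame}, $H$ has a constant value $H_0$ along $\gamma$, and
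$(T_1,T_2,u,v)\circ\gamma$ solves \eqref{eq:ode} with $H=H_0$ and $v(0)>0$.
Extend it to a maximal solution $(T_1,T_2,u,v):I\to\R^4$. By \eqref{eq:sphere}
and Lemma~\ref{lem:cubic}, the identities
\[
 T_1^2+T_2^2+u^2=1,\qquad v^3=\sum_{j=0}^2c_j(H_0,T_1,T_2,u)\,v^j
\]
hold for $|t|<\varepsilon$. By Fact~\ref{fact:ode}(a), both sides of each
identity are real analytic functions of $t\in I$. Hence the identities hold on
all of $I$.

The first identity confines $(T_1,T_2,u)$ to the unit sphere $S^2$. Let $M$ be
the maximum of $|c_0|+|c_1|+|c_2|$ on the compact set $\{H_0\}\times S^2$. The
second identity gives $|v|^3\le Mv^2$ wherever $|v|\ge1$, so
$|v|\le\max\{1,M\}$ on $I$. The maximal solution is therefore bounded, contrary
to Lemma~\ref{lem:ode}.

Thus $dH\equiv0$, and $H$ is constant because $\Sigma$ is connected.
\end{proof}

\begin{remark}[The argument is local]
Only a curve in $\R^4$ is continued beyond $(-\varepsilon,\varepsilon)$, and
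its new points need not correspond to points of a surface. Its analyticity
comes from the system \eqref{eq:ode}. This is why $\Sigma$ need be neither
complete nor analytic.
\end{remark}

\begin{remark}[The roles of $k$ and $\tau$]
For $k=0$ every congruence in the proof of Lemma~\ref{lem:cubic} is an
equality, and Step~3 already gives the contradiction $\tau\rho^2v^3=0$. For
$\tau=0$ both lemmas of this section break down, as the examples of
\cite{FM2007} lead one to expect: the leading coefficient $\tau\rho^2$ vanishes,
and so does the right side of \eqref{eq:monotone}.
\end{remark}

\end{document}
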